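\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}

\title{Transport of positivity and formation of caldera-type dead cores in chemotaxis systems with degenerate diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
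\noindent\textbf{Abstract.}
We study the zero set of the cell density in the no-flux problem for
\begin{equation}\tag{$\star$}
u_t=\nabla\cdot\big(D(u)\nabla u-uS(u)\nabla v\big)+f(u,v),\qquad v_t=\Delta v+g(u,v)
\end{equation}
in a smoothly bounded domain $\Omega\subset\R^N$. The diffusivity is nondecreasing near zero and may vanish there at any rate, $S$ may change sign, and the only sign condition on $f$ is $f(0,\cdot)\ge0$. For every locally bounded weak solution we prove that the flow $X_{t,s}$ of the field $S(0)\nabla v$ maps the positivity set of $u(\cdot,s)$ into that of $u(\cdot,t)$ whenever $s\le t$. Neither continuity of $u$ nor positivity on a lateral boundary is assumed.

\smallskip\noindent
For the prototype $u_t=\Delta u^m-\nabla\cdot(u\nabla v)$, $v_t=\Delta v-uv$ we construct global bounded solutions for all $m>1$, in all dimensions and without convexity of $\Omega$. Finally, for every $N\ge2$ we show that a population which initially occupies a ball can later enclose a dead core. For $N=1$ this is impossible.
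\end{abstract}

\section{Introduction}\label{sec1}
A bacterial pattern such as those in \cite{BB} is made up of populated regions and of the empty space between them. Chemotaxis models with degenerate diffusion allow for such empty regions, called \emph{dead cores}. For the porous medium equation a point that is populated once stays populated \cite{Vaz}. Taxis destroys this property, since it can make the support shrink \cite{Fis,XJMY,FH}. We are interested in what replaces it.

Black showed in \cite{B25} that strictly positive data produce no dead core as long as the solution is bounded. In \cite[Theorem~1.2]{B26} he treated compactly supported data: if $\overline\omega\subset\Omega$, $u_0>0$ in $\overline\omega$ and $u>0$ on $\partial\omega\times(0,T)$, then $u>0$ in $\overline\omega\times[0,T)$. The hypothesis on $\partial\omega$ concerns the unknown solution, so the result does not tell us where, or how fast, a dead core can move. Its proof passes through H\"older continuity of $u$ and boundedness of $\Delta v$. It is carried out for bounded solutions in $C^0([0,T_0);L^2(\Omega))$, with $S,f,D'\ge0$ and
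\begin{equation}\label{eq:old}
D(s)\ge ds^{m-1}\quad\text{and}\quad sD'(s)\le C_DD(s)\qquad\text{for small }s.
\end{equation}
More is known for the scalar porous medium equation with a given smooth drift. There positivity persists along streamlines, as shown by Kim and Zhang \cite[Lemma~3.3]{KZ} for drifts of class $C^{3,1}_{x,t}$, following Kim, Po\v z\'ar and Woodhouse \cite{KPW}.

We establish such a transport principle for the general problem
\begin{equation}\label{eq:CT}
\left\{\begin{aligned}
&u_t=\nabla\cdot\big(D(u)\nabla u-uS(u)\nabla v\big)+f(u,v),&&x\in\Omega,\ t\in(0,T_0),\\
&v_t=\Delta v+g(u,v),&&x\in\Omega,\ t\in(0,T_0),\\
&\big(D(u)\nabla u-uS(u)\nabla v\big)\cdot\nu=\nabla v\cdot\nu=0,&&x\in\partial\Omega,\ t\in(0,T_0),\\
&u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,&&x\in\Omega,
\end{aligned}\right.
\end{equation}
in a smoothly bounded domain $\Omega\subset\R^N$, $N\ge1$, under hypotheses which do not provide a Lipschitz continuous drift. We assume that, for some $s_0>0$,
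\begin{gather}
D\in C^0([0,\infty))\cap C^1((0,\infty)),\quad D(0)=0,\quad D>0\text{ on }(0,\infty),\quad D'\ge0\text{ on }(0,s_0],\label{eq:D}\\
S\in C^2([0,\infty)),\qquad f,g\in C^1([0,\infty)^2),\qquad f(0,\cdot)\ge0,\label{eq:Sfg}\\
0\le u_0\in L^\infty(\Omega),\qquad 0\le v_0\in W^{1,\infty}(\Omega).\label{eq:data}
\end{gather}
This admits, for example, $D(s)=e^{-1/s}$, repulsive taxis, and logistic or death terms. The sign condition in \eqref{eq:Sfg} is the usual one for preserving nonnegativity of $u$.

\medskip
\textbf{Main results.} We write $\Phi(s):=\int_0^sD$ and $h(s):=sS(s)$, and use the solution concept of \cite{B26} together with local boundedness.

\begin{definition}\label{def}
Let $T_0\in(0,\infty]$. A locally bounded weak solution of \eqref{eq:CT} is a pair of nonnegative functions $u,v\in L^\infty_{loc}(\bO\times[0,T_0))$ with $\Phi(u),v\in L^1_{loc}([0,T_0);W^{1,1}(\Omega))$ such that
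\begin{align*}
-\int_0^{T_0}\!\!\io u\varphi_t-\io u_0\varphi(\cdot,0)&=\int_0^{T_0}\!\!\io\Big(f(u,v)\varphi-\big(\nabla\Phi(u)-h(u)\nabla v\big)\cdot\nabla\varphi\Big),\\
-\int_0^{T_0}\!\!\io v\varphi_t-\io v_0\varphi(\cdot,0)&=\int_0^{T_0}\!\!\io\big(g(u,v)\varphi-\nabla v\cdot\nabla\varphi\big)
\end{align*}
for all $\varphi\in C_0^\infty(\bO\times[0,T_0))$.
\end{definition}

By the first identity, $u$ has a representative which is weakly-$*$ continuous from $[0,T_0)$ to $L^\infty(\Omega)$ and satisfies $u(\cdot,0)=u_0$. We always use this one, and for every $t\in[0,T_0)$ we put
\[
P(t):=\Big\{x\in\bO\ \Big|\ \operatorname*{ess\,inf}_{B_r(x)\cap\Omega}u(\cdot,t)>0\text{ for some }r>0\Big\},\qquad Z(t):=\bO\setminus P(t).
\]
For continuous $u$ these are the sets $\{u(\cdot,t)>0\}$ and $\{u(\cdot,t)=0\}$.

\begin{theorem}\label{theo1}
Assume \eqref{eq:D}--\eqref{eq:data}, and let $(u,v)$ be a locally bounded weak solution of \eqref{eq:CT}. Then
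\begin{equation}\label{eq:flow}
\partial_tX_{t,s}(x)=S(0)\nabla v\big(X_{t,s}(x),t\big),\qquad X_{s,s}(x)=x,\qquad s,t\in[0,T_0),
\end{equation}
defines a unique continuous flow of homeomorphisms of $\bO$, and the following holds.
\begin{enumerate}
\item[(i)] For all $0\le s\le t<T_0$,
\[
X_{t,s}\big(P(s)\big)\subseteq P(t),\qquad\text{or equivalently}\qquad Z(t)\subseteq X_{t,s}\big(Z(s)\big).
\]
\item[(ii)] If moreover $u\in C^0(\bO\times[0,T_0))$ and $f(0,\cdot)\equiv0$, then for $s\le t$ each connected component of $P(t)$ contains the image under $X_{t,s}$ of a component of $P(s)$. In particular, the number of components of $P(t)$ is nonincreasing.
\end{enumerate}
\end{theorem}

Thus every point of $Z(t)$ is joined to $Z(0)$ by a trajectory of \eqref{eq:flow} that never leaves the zero set. Such a trajectory cannot cross a lateral boundary on which $u>0$, so the positivity statement of \cite[Theorem~1.2]{B26} follows at once. We also see that dead cores advance with speed at most $|S(0)|\,\|\nabla v\|_{L^\infty}$, and do not advance at all if $S(0)=0$. We make no claim of H\"older regularity in the absence of \eqref{eq:old}. For $S(0)\ne0$, Proposition~\ref{prop} adds a lower bound for $u$ that is independent of any upper bound for $u$.

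Our second result verifies the boundedness hypothesis for the prototype
\begin{equation}\label{eq:proto}
\left\{\begin{aligned}
&u_t=\Delta u^m-\nabla\cdot(u\nabla v),\qquad v_t=\Delta v-uv,&&x\in\Omega,\ t>0,\\
&(\nabla u^m-u\nabla v)\cdot\nu=\nabla v\cdot\nu=0,&&x\in\partial\Omega,\ t>0,\\
&u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,&&x\in\Omega.
\end{aligned}\right.
\end{equation}
In \cite[Theorem~1.3]{B26} this system is considered in convex domains with $N\in\{2,3\}$, where bounded solutions are known to exist for all $m>1$ \cite{CI,Jin,Win}. For $N\ge4$ the best condition we know of is $m>\frac32-\frac1N$ \cite{WX}. For linear diffusion, global classical solvability in every dimension was recently obtained in \cite{SWY} by a different method, based on rescaling and $\eps$-regularity.

\begin{theorem}\label{theo2}
Let $N\ge1$ and $m>1$, let $\Omega\subset\R^N$ be any smoothly bounded domain, and let $u_0,v_0\in W^{1,\infty}(\Omega)$ be nonnegative with $v_0\not\equiv0$. Then \eqref{eq:proto} has a global weak solution such that
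\[
\sup_{t>0}\big(\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\big)<\infty
\]
and $u$ is H\"older continuous in $\bO\times[0,T]$ for each $T>0$. Both conclusions of Theorem~\ref{theo1} hold for this solution, with $X$ the flow of $\nabla v$.
\end{theorem}

The question behind \cite{B26} is whether a population surrounded by one connected dead core can develop a second, enclosed one, a \emph{caldera}. There this is excluded in one-dimensional and radial settings. For \eqref{eq:proto} the exclusion can also be read off from Theorem~\ref{theo1}. If $P(0)$ is an interval, so is $P(t)$. If the solution is radial and $P(0)$ is a centred ball, then $P(t)$ is connected, radial and contains the origin. Without symmetry, calderas do occur.

\begin{theorem}\label{theo3}
Let $N\ge2$ and $m>1$. There are $\varrho>0$, $t_*>0$ and nonnegative $u_0,v_0\in C^\infty(\bO)$, where $\Omega=B_{3\varrho}(0)$, with the following properties. The set $\{u_0>0\}$ is a ball compactly contained in $\Omega$, the function $v_0$ is positive and radial with $\partial_\nu v_0=0$, and the solution constructed in Theorem~\ref{theo2} satisfies
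\[
u(x,t_*)>0\quad\text{if }|x|=\varrho,\qquad u(x,t_*)=0\quad\text{if }|x|\le\tfrac\varrho2\text{ or }|x|\ge\tfrac{3\varrho}2.
\]
\end{theorem}

So a caldera never opens up inside the population, but it can be cut off from the surrounding dead core.

\medskip
\textbf{Details on the approach.} Without \eqref{eq:old} we have no pointwise bound for $\Delta v$, which a subsolution independent of $v$ would require. We therefore let the subsolution depend on $v$ in such a way that all terms containing $\Delta v$ cancel by means of the second equation. This is in the spirit of the invariant regions of Chueh, Conley and Smoller \cite{CCS}, and it is possible because $D<1$ at small densities. The subsolution is supported in a tube around a trajectory. The radius of the tube shrinks, but it stays positive because $\nabla v$ is log-Lipschitz.

For Theorem~\ref{theo2} we use the damping of $|\nabla v|^2$ caused by consumption. The idea of capturing it by a functional that couples $u$ and $|\nabla v|^2$ multiplicatively is taken from \cite{Win}. The new point is to use $u^{q-1}|\nabla v|^2$ with arbitrarily large $q$ and to saturate it where $|\nabla v|^2$ exceeds $\eta u$. This puts the small factor $\eta$ in front of all critical terms. Theorem~\ref{theo3} follows from explicit barriers, after a rescaling that almost freezes the signal.

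\section{Positivity is transported by the chemotactic flow}\label{sec2}
In this section $(u,v)$ is as in Theorem~\ref{theo1}. We fix $T\in(0,T_0)$ and $M>0$ with $v\le M$ in $\Omega\times(0,T)$. The function $\mu(r):=r\ln(e+\frac1r)$ is increasing and satisfies $\mu(r)\ge r$ and $\int_0^1\frac{dr}{\mu(r)}=\infty$. We begin with the signal.

\begin{lemma}\label{lem:v}
We have $v\in C^0(\bO\times[0,T])$ and $v_t,D^2v\in L^2(\Omega\times(0,T))$. The field $\nabla v$ is continuous in $\bO\times(0,T]$ and tangent to $\partial\Omega$, and there is $K>0$ such that
\begin{equation}\label{eq:loglip}
|\nabla v(x,t)|\le K,\qquad|\nabla v(x,t)-\nabla v(y,t)|\le Kt^{-1/2}\mu(|x-y|)
\end{equation}
for $x,y\in\bO$ and $t\in(0,T]$. Moreover, \eqref{eq:flow} defines a unique continuous flow of homeomorphisms of $\bO$.
\end{lemma}

\begin{proof}
By uniqueness for the linear Neumann problem, $v(t)=e^{t\Delta}v_0+\int_0^te^{(t-s)\Delta}g(u,v)(s)\,ds$. Since $g(u,v)$ is bounded, the qualitative properties are standard. For $|\alpha|\le2$ and $t\le T$ the Neumann heat kernel satisfies $|\partial_x^\alpha\Gamma(x,y,t)|\le Ct^{-(N+|\alpha|)/2}e^{-c|x-y|^2/t}$, see \cite{EI}. Using also $\io\Gamma(x,y,t)\,dy=1$, we get for $|\alpha|\in\{1,2\}$ and bounded $\phi$
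\[
\|\partial^\alpha e^{t\Delta}\phi\|_{L^\infty}\le Ct^{-|\alpha|/2}\|\phi\|_{L^\infty},\qquad
\|\partial^\alpha e^{t\Delta}v_0\|_{L^\infty}\le Ct^{(1-|\alpha|)/2}\|v_0\|_{W^{1,\infty}}.
\]
Hence $\nabla v$ is bounded, and with $r=|x-y|$,
\[
|\nabla v(x,t)-\nabla v(y,t)|\le Ct^{-1/2}r+C\int_0^T\min\{s^{-1/2},rs^{-1}\}\,ds\le Ct^{-1/2}\mu(r).
\]
As $t^{-1/2}$ is integrable, Osgood's criterion gives uniqueness and continuous dependence for \eqref{eq:flow} in both time directions. By tangency and uniqueness, $\partial\Omega$ and $\Omega$ are invariant.
\end{proof}

Next we check that the solution has finite energy, which Definition~\ref{def} does not require.

\begin{lemma}\label{lem:energy}
We have $\Phi(u)\in L^2((0,T);W^{1,2}(\Omega))$.
\end{lemma}

\begin{proof}
Continue $D$ by constants outside $[0,\|u\|_{L^\infty(\Omega\times(0,T))}]$ to a bounded continuous function on $\R$, and put $\Phi_\delta(s):=\Phi(s)+\delta s$ for $\delta\in(0,1)$. By linear theory and Schauder's fixed point theorem, the uniformly parabolic no-flux problem
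\[
\partial_tu_\delta=\nabla\cdot\big(\nabla\Phi_\delta(u_\delta)-h(u)\nabla v\big)+f(u,v),\qquad u_\delta(\cdot,0)=u_0,
\]
has a solution $u_\delta\in L^2((0,T);W^{1,2}(\Omega))$. The function $y(t):=\int_0^t(\Phi_\delta(u_\delta)-\Phi(u))$ solves $\Delta y=u_\delta-u$, $\partial_\nu y=0$ in the very weak sense, and hence in $W^{2,2}(\Omega)$. Therefore $\iint(u_\delta-u)y_t=-\frac12\io|\nabla y(T)|^2\le0$, which gives
\[
I:=\iint(u_\delta-u)\big(\Phi_\delta(u_\delta)-\Phi_\delta(u)\big)\le\delta\iint u(u-u_\delta)\le\frac I2+\frac\delta2\iint u^2.
\]
Since $\iint|\Phi_\delta(u_\delta)-\Phi_\delta(u)|^2\le CI$, we see that $\Phi_\delta(u_\delta)\to\Phi(u)$ in $L^2(\Omega\times(0,T))$. Testing the equation for $u_\delta$ by $\Phi_\delta(u_\delta)$ now bounds $\nabla\Phi_\delta(u_\delta)$ in $L^2$ uniformly in $\delta$.
\end{proof}

This allows a comparison with positive functions. The proof of the next lemma follows the technique of \cite{AL,Car}.

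\begin{lemma}\label{lem:kato}
Let $0\le t_0<t_1\le T$ and let $O$ be relatively open in $\bO\times[t_0,t_1]$. Let $k\in C^0(O)$ be positive, with $\nabla k\in L^\infty_{loc}(O)$, $k_t,D^2k\in L^1_{loc}(O)$, and $\partial_\nu k\le0$ where $O$ meets the lateral boundary. Put
\[
F:=\nabla\big(\Phi(k)-\Phi(u)\big)-\big(h(k)-h(u)\big)\nabla v,\qquad R:=k_t-\Delta\Phi(k)+\nabla\cdot\big(h(k)\nabla v\big)-f(u,v).
\]
Then for all nonnegative $\varphi\in C^0(O)$ with compact support in $O$, $\nabla\varphi\in L^\infty$ and $\varphi_t\in L^1$,
\begin{equation}\label{eq:kato}
\io(k-u)_+\varphi\,\Big|_{t_0}^{t_1}\le\iint_{O\cap\{u<k\}}\big((k-u)\varphi_t-F\cdot\nabla\varphi+R\varphi\big).
\end{equation}
If $k$ is constant, then also
\begin{equation}\label{eq:kato2}
\io(u-k)_+\varphi\,\Big|_{t_0}^{t_1}\le\iint_{O\cap\{u>k\}}\big((u-k)\varphi_t+F\cdot\nabla\varphi-R\varphi\big).
\end{equation}
\end{lemma}

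\begin{proof}
Let $z:=k-u$ and choose $c>0$ with $k\ge2c$ near $\operatorname{supp}\varphi$. For $\eps\in(0,c)$ let $\beta(0)=0$ and $\beta'(s)=\min\{s_+/\eps,1\}$. Since $D>0$ on $(0,\infty)$, Lemma~\ref{lem:energy} shows that $\hat z:=k-\max\{u,c\}$ has a square integrable gradient near $\operatorname{supp}\varphi$. Hence $\phi:=\beta'(z)\varphi=\beta'(\hat z)\varphi$ is bounded, nonnegative and belongs to $L^2((t_0,t_1);W^{1,2}(\Omega))$.

For $t<t_0$ set $z(t):=z(t_0)$, $F:=0$ and $R:=0$. Convexity of $\beta$, the weak formulation and $\partial_\nu k\le0$ give, for small $\tau>0$ and a.e.\ $t\in(t_0,t_1)$,
\begin{align*}
\io\big(\beta(z(t))-\beta(z(t-\tau))\big)\varphi(t)&\le\io\big(z(t)-z(t-\tau)\big)\phi(t)\\
&\le\int_{t-\tau}^t\io\big(R(s)\phi(t)-F(s)\cdot\nabla\phi(t)\big)\,ds.
\end{align*}
We divide by $\tau$, integrate over $(t_0,t_1)$, move the difference quotient to $\varphi$ and let $\tau\to0$. Using weak lower semicontinuity at $t_1$, we obtain
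\[
\io\beta(z)\varphi\,\Big|_{t_0}^{t_1}\le\iint\Big(\beta(z)\varphi_t+\beta'(z)\big(R\varphi-F\cdot\nabla\varphi\big)\Big)-\frac1\eps\iint_{\{0<\hat z<\eps\}}\varphi F\cdot\nabla\hat z.
\]
On $\{0<\hat z<\eps\}\cap\operatorname{supp}\varphi$ we have $u>c$ and
\[
F=D(u)\nabla\hat z+(D(k)-D(u))\nabla k-(h(k)-h(u))\nabla v,
\]
so that $-F\cdot\nabla\hat z\le C\eps|\nabla\hat z|$. The last term is thus at most $C\iint_{\{0<\hat z<\eps\}}\varphi|\nabla\hat z|$, which tends to $0$ with $\eps$. This proves \eqref{eq:kato}. For constant $k$ there is no boundary term, and the same argument for $-z$ gives \eqref{eq:kato2}.
\end{proof}

We now construct the profile of the subsolution. Fix $s_1\in(0,s_0]$ with $D\le\frac12$ on $[0,s_1]$, and define $W\in C^2((-\infty,0])$ and $\sigma$ by
\[
W'=\frac W{1-D(W)},\quad W(0)=s_1,\qquad\sigma:=S\circ W.
\]
Since $D'\ge0$ on $(0,s_1]$, we have
\begin{equation}\label{eq:W}
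s_1e^{2z}\le W(z)\le s_1e^z,\qquad(\Phi\circ W)'=D(W)W'=W'-W,\qquad W''-W'\ge D(W)W'.
\end{equation}

\begin{lemma}\label{lem:H}
There are $\kappa\in(0,\frac12]$ and $H=H(\xi,\ell)\in C^2([0,M]\times(-\infty,0])$, depending only on $D$, $S$ and $M$, such that
\[
H\le\ell,\qquad H_\xi=-\sigma(H),\qquad\kappa\le H_\ell\le\kappa^{-1},\qquad H_{\ell\ell}\ge0.
\]
\end{lemma}

\begin{proof}
The functions $\sigma$ and $\sigma'$ are bounded. Moreover, $\sigma''=S''(W)W'^2+S'(W)W''$ is integrable over $(-\infty,0)$, because $W'\le2s_1e^z$ and $W''\ge0$. For $y\le y_0:=-M\|\sigma\|_{L^\infty}-1$ and $\xi\in[0,M]$ let $Y(\xi,y)$ solve $Y_\xi=-\sigma(Y)$, $Y(0,y)=y$. Then $Y_y=\exp(-\int_0^\xi\sigma'(Y))$ lies between two positive constants, and
\[
Y_{yy}\ge-n(y)Y_y,\qquad\text{where }n(y):=\int_0^M|\sigma''(Y(\xi,y))|\,Y_y(\xi,y)\,d\xi.
\]
A change of variables shows that $\int_{-\infty}^{y_0}n\le M\|\sigma''\|_{L^1}$. Hence the solution of $\gamma'=\exp(\int_{-\infty}^\gamma n)$, $\gamma(0)=y_0$, exists on $(-\infty,0]$ and satisfies $1\le\gamma'\le C$ and $\gamma''=n(\gamma)\gamma'^2$. Put $H(\xi,\ell):=Y(\xi,\gamma(\ell))$. Then $H_{\ell\ell}=(Y_{yy}+nY_y)\gamma'^2\ge0$ and $H\le y_0+\ell+M\|\sigma\|_{L^\infty}\le\ell$. The other properties are clear.
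\end{proof}

The next lemma contains the cancellation of $\Delta v$.

\begin{lemma}\label{lem:cancel}
Let $O$ be as in Lemma~\ref{lem:kato}, and let $\psi\le0$ have the regularity required of $k$ there. Put $\zeta:=H(v,\psi)$ and $k:=W(\zeta)$. Then a.e.\ in $O\cap\{u<k\}$,
\begin{equation}\label{eq:cancel}
\frac R{W'(\zeta)}\le H_\ell\Big(\psi_t+(h'+2D\sigma')\nabla v\cdot\nabla\psi-D\Delta\psi\Big)-D|\nabla\zeta|^2-\sigma(h'+D\sigma')|\nabla v|^2+C_0.
\end{equation}
Here $D,h'$ are evaluated at $k$, and $\sigma,\sigma'$ at $\zeta$. The constant $C_0$ depends only on $D,S,f,g$ and $M$.
\end{lemma}

\begin{proof}
By \eqref{eq:W}, $\Delta\Phi(k)\ge DW'(\Delta\zeta+|\nabla\zeta|^2)$ and $h(k)=(1-D)\sigma W'$. Therefore
\[
\frac{R+f(u,v)}{W'}\le\zeta_t-D\Delta\zeta-D|\nabla\zeta|^2+h'\nabla\zeta\cdot\nabla v+(1-D)\sigma\Delta v.
\]
Lemma~\ref{lem:H} and the equation for $v$ give
\begin{gather*}
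\zeta_t=H_\ell\psi_t-\sigma\Delta v-\sigma g(u,v),\qquad\nabla\zeta=H_\ell\nabla\psi-\sigma\nabla v,\\
\Delta\zeta=H_\ell\Delta\psi+H_{\ell\ell}|\nabla\psi|^2-2\sigma'H_\ell\nabla v\cdot\nabla\psi+\sigma\sigma'|\nabla v|^2-\sigma\Delta v.
\end{gather*}
After inserting these, the coefficient of $\Delta v$ is $-\sigma+D\sigma+(1-D)\sigma=0$, and the term containing $H_{\ell\ell}$ is nonpositive. Finally, where $u<k\le s_1$, the quantity $|\sigma g(u,v)|$ is bounded, and $-f(u,v)\le Cu\le CW'(\zeta)$ by \eqref{eq:Sfg}.
\end{proof}

It remains to construct the tube.

\begin{lemma}\label{lem:tube}
Let $x_0\in\bO$, $0\le t_0<t_1\le T$ and $r_0\in(0,1)$. There are $c>0$ and $\theta\in C^0(\bO\times[t_0,t_1])$, with $\nabla\theta$, $D^2\theta$ and $t^{1/2}\theta_t$ bounded, such that
\begin{gather*}
\theta\le1,\qquad\partial_\nu\theta\le0,\qquad\{\theta(\cdot,t_0)>0\}\subseteq B_{r_0}(x_0),\qquad\theta\big(X_{t_1,t_0}(x_0),t_1\big)>0,\\
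\theta_t+S(0)\nabla v\cdot\nabla\theta\le-c\quad\text{in }\{\theta>0,\ t>t_0\}.
\end{gather*}
\end{lemma}

\begin{proof}
By the uniform exterior ball condition, $-2(x-y)\cdot\nu(x)\le C_\Omega|x-y|^2$ for $x\in\partial\Omega$ and $y\in\bO$. Take a nonnegative $\rho\in C^\infty(\bO)$ with $\partial_\nu\rho\ge C_\Omega$. With $x(t):=X_{t,t_0}(x_0)$ put
\[
\theta(x,t):=r(t)^2-e^{\rho(x)}|x-x(t)|^2.
\]
Then $\partial_\nu\theta\le0$. Where $\theta>0$ we have $|x-x(t)|<r$, so \eqref{eq:loglip} yields
\begin{align*}
\theta_t+S(0)\nabla v\cdot\nabla\theta&=2rr'-S(0)e^\rho\Big(2(x-x(t))\cdot\big(\nabla v(x,t)-\nabla v(x(t),t)\big)+|x-x(t)|^2\nabla v\cdot\nabla\rho\Big)\\
&\le2rr'+2C_1t^{-1/2}r\mu(r)
\end{align*}
with $C_1$ independent of $r$. Let $r$ solve $r'=-(C_1+1)t^{-1/2}\mu(r)$, $r(t_0)=r_0$. Since $\int_0^1\frac{dr}{\mu(r)}=\infty$, we have $r(t_1)>0$, and the claim holds with $c:=2T^{-1/2}r(t_1)^2$.
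\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{theo1}}]
The flow was obtained in Lemma~\ref{lem:v}. Let $0\le t_0<t_1\le T$.

(i) Given $x_0\in P(t_0)$, choose $\delta>0$ and $r_0\in(0,1)$ with $u(\cdot,t_0)\ge\delta$ a.e.\ in $B_{r_0}(x_0)\cap\Omega$. Take $\theta$ from Lemma~\ref{lem:tube} and $j:=2/\kappa\ge4$. For $\lambda,\Lambda>0$ define on $O:=\{\theta>0\}$
\[
\psi:=j\ln\theta-\lambda t-\Lambda,\qquad k:=W(H(v,\psi)).
\]
Then $0<k\le s_1e^{-\Lambda}\theta^4$ and $\partial_\nu k=W'H_\ell\,\partial_\nu\psi\le0$, so Lemma~\ref{lem:kato} applies to $k$. We have
\[
|\nabla\zeta|^2\ge\frac\kappa2H_\ell|\nabla\psi|^2-\sigma^2|\nabla v|^2\qquad\text{and}\qquad\Delta\psi+\frac\kappa2|\nabla\psi|^2=j\frac{\Delta\theta}\theta.
\]
Hence \eqref{eq:cancel} and $|\nabla v|\le K$ provide $C_2$, independent of $\lambda$ and $\Lambda$, such that in $O\cap\{u<k\}$
\[
\frac R{W'}\le\frac{jH_\ell}\theta\Big(\theta_t+(h'+2D\sigma')\nabla v\cdot\nabla\theta-D\Delta\theta\Big)-\kappa\lambda+C_2.
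\]
Fix $\lambda\ge C_2/\kappa$. As $\Lambda\to\infty$ we have $k\to0$, and thus $D(k)\to0$ and $h'(k)\to S(0)$, uniformly in $O$. By Lemma~\ref{lem:tube} we can fix $\Lambda$ so large that the bracket is negative and $k\le\delta$. Then $R\le0$ in $O\cap\{u<k\}$, and $k\le u$ at time $t_0$.

We use \eqref{eq:kato} with $\varphi_n:=\chi(n\theta)$, where $\chi\ge0$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. On the support of the derivatives of $\varphi_n$ we have $k\le Cn^{-4}$. So the terms containing $(k-u)\partial_t\varphi_n$ and $(h(k)-h(u))\nabla v\cdot\nabla\varphi_n$ are $O(n^{-3})$. With $\Psi:=(\Phi(k)-\Phi(u))_+\le k$, the remaining flux term is
\[
-\iint\nabla\Psi\cdot\nabla\varphi_n=\iint\Psi\Delta\varphi_n-\int_{t_0}^{t_1}\!\!\int_{\partial\Omega}\Psi\,\partial_\nu\varphi_n=O(n^{-2}).
\]
Letting $n\to\infty$ we find $u(\cdot,t_1)\ge k(\cdot,t_1)$ a.e.\ in $\{\theta(\cdot,t_1)>0\}$. This set is a neighbourhood of $X_{t_1,t_0}(x_0)$ in $\bO$, and $k$ is continuous and positive on it. Thus $X_{t_1,t_0}(x_0)\in P(t_1)$.

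(ii) Let $Q$ be a component of $P(t_1)$. It is relatively open in $\bO$, and its relative boundary lies in $Z(t_1)$. By (i), $u(\cdot,t)$ vanishes on the relative boundary of $Q_t:=X_{t,t_1}(Q)$ for all $t\le t_1$. Hence $O:=\bigcup_{t\in[t_0,t_1]}Q_t\times\{t\}$ is relatively open, and $O\cap\{u\ge k\}$ is compact for every constant $k>0$.

Suppose that $u(\cdot,t_0)=0$ in $Q_{t_0}$. Taking $\varphi=1$ near this compact set in \eqref{eq:kato2}, and using $|f(u,v)|\le Cu$, we get
\[
\int_{Q_t}(u(\cdot,t)-k)_+\le C\int_{t_0}^t\int_{Q_s}u+|h(k)|\int_0^T\!\!\io|\Delta v|\qquad\text{for }t\in(t_0,t_1].
\]
We let $k\to0$ and apply Gr\"onwall's lemma to find $u(\cdot,t_1)=0$ in $Q$, a contradiction. So $Q_{t_0}$ meets a component of $P(t_0)$. By (i), the image of this component is a connected subset of $P(t_1)$. It meets $Q$ and therefore lies in $Q$.
\end{proof}

The cancellation also gives a lower bound that remains valid if $u$ becomes unbounded as $t\nearrow T_0$. The bounds in \cite{B25,B26} depend on $\|u\|_{L^\infty}$.

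\begin{proposition}\label{prop}
In the situation of Theorem~\ref{theo1}, let $S(0)\ne0$, $u\in C^0(\bO\times[0,T_0))$ and $v\le M$ in $\Omega\times(0,T_0)$. Let $\omega\subseteq\bO$ be relatively open, with $\omega=\bO$ allowed. Suppose that $u_0\ge\delta>0$ in $\omega$ and that $u\ge\delta$ on the relative boundary of $\omega$ for all $t<T_0$. Then $u\ge ce^{-Ct}$ in $\omega\times[0,T_0)$, where $c,C>0$ depend only on $\delta,M,D,S,f$ and $g$.
\end{proposition}

\begin{proof}
Take $\psi:=-C_0t/\kappa-\Lambda$ in Lemma~\ref{lem:cancel}. For large $\Lambda$ we have $k\le\delta/2$, and also $\sigma(h'+D\sigma')\ge0$, since this expression tends to $S(0)^2$ as $k\to0$. So $R\le0$ where $u<k$. For $t_1<T_0$ and $O:=\omega\times[0,t_1]$ the set $O\cap\{u\le k\}$ is compact, and \eqref{eq:kato} with $\varphi=1$ near this set gives $u\ge k$ in $O$. Finally, $k\ge s_1\exp(2H(v,0)+2\psi/\kappa)$ by \eqref{eq:W} and Lemma~\ref{lem:H}.
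\end{proof}

\section{Boundedness in the prototypical system in all dimensions}\label{sec3}
Let $m,u_0,v_0$ be as in Theorem~\ref{theo2}. We approximate \eqref{eq:proto} by replacing $u_0$ with $u_0+\eps$, $\eps\in(0,1)$, and leave the equations unchanged. We first collect the known facts that we need.

\begin{lemma}\label{lem:known}
(a) For the data $(u_0+\eps,v_0)$ there are $T_\eps\in(0,\infty]$ and a unique classical solution $(u_\eps,v_\eps)$ of \eqref{eq:proto} with $u_\eps>0$, whose components belong to $C^0([0,T_\eps);W^{1,r}(\Omega))$ for all $r<\infty$. If $T_\eps<\infty$, then $u_\eps$ is unbounded.

(b) Let $u$ be a positive classical solution of $u_t=\Delta u^m-\nabla\cdot(u\nabla v)$ in $\Omega\times(0,T)$, $T<\infty$, with no-flux condition. Suppose that $|\nabla v|\le K$ and $\|u(\cdot,0)\|_{W^{1,\infty}(\Omega)}\le K$. Then $u\le C(K,\Omega)$. Moreover, $\|u\|_{C^{\alpha,\alpha/2}(\bO\times[0,T])}\le C'$, with $\alpha\in(0,1)$ and $C'$ depending only on $K,m,\Omega$ and $T$.
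\end{lemma}

\begin{proof}
Part (a) is \cite[Theorem~1.2]{B25}. In (b), the function $z:=(u-1)_+$ satisfies
\[
\ddt\io z^p+\io|\nabla z^{p/2}|^2\le2p^2K^2\io(z^p+1)\qquad\text{for all }p\ge2,
\]
because $mu^{m-1}\ge1$ where $z>0$. As mass is conserved, the Moser--Alikakos iteration \cite{Ali} gives the first bound. The second is \cite[Theorem~1.9 and Corollary~1.10]{BH}, applied as in \cite[Lemma~3.2]{B25}.
\end{proof}

Until the proof of Theorem~\ref{theo2} we drop the index $\eps$. All constants are independent of $\eps$ and of $t\in(0,T_\eps)$. The solution is smooth for $t>0$ by Schauder theory, its mass is conserved, and $0\le v\le M:=\|v_0\|_{L^\infty(\Omega)}$. The function $w:=|\nabla v|^2$ satisfies
\begin{equation}\label{eq:w}
w_t=\Delta w-2|D^2v|^2-2uw-2v\nabla u\cdot\nabla v,\qquad|\nabla w|^2\le4w|D^2v|^2,
\end{equation}
and $\partial_\nu w\le Cw$ on $\partial\Omega$ by \cite[Lemma~4.2]{MS}. We fix $q>2m$ and abbreviate
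\[
\cA:=\io u^{q+2m-4}|\nabla u|^2,\quad\cA_0:=\io u^{q-2}|\nabla u|^2,\quad\cB:=\io u^qw,\quad\cE:=\io w^{q-1}|D^2v|^2.
\]
Testing the first equation by $u^{p-1}$ and using Young's inequality gives
\begin{equation}\label{eq:Lp}
\frac2{p(p-1)}\ddt\io u^p+\io u^{p+m-3}|\nabla u|^2\le\io u^{p+1-m}w\qquad\text{for all }p>1.
\end{equation}
The Poincar\'e and trace inequalities, together with conservation of mass, yield
\begin{equation}\label{eq:poinc}
\io u^{q+2m-2}\le C(\cA+1),\qquad\int_{\partial\Omega}u^q\le C(\cA_0+1).
\end{equation}
Finally, $\io w^{q+1}=-\io v\nabla\cdot(w^q\nabla v)\le C\io w^q|D^2v|\le C(\io w^{q+1})^{1/2}\cE^{1/2}$, so that
\begin{equation}\label{eq:interp}
\io w^{q+1}+\io w^q|D^2v|\le C\cE.
\end{equation}

The first step is to control $\cE$ by the weaker of the two dissipation rates $\cA$ and $\cA_0$.

\begin{lemma}\label{lem:wq}
There is $C>0$ such that $\frac1q\ddt\io w^q+\cE\le C(\cA_0+1)$.
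\end{lemma}

\begin{proof}
By \eqref{eq:w},
\[
\frac1q\ddt\io w^q+2\cE\le C\int_{\partial\Omega}w^q-2\io vw^{q-1}\nabla v\cdot\nabla u.
\]
From \eqref{eq:interp} we have $\io w^q\le C\cE^{q/(q+1)}$. The trace inequality in $W^{1,1}(\Omega)$ therefore bounds the boundary term by $C\io w^q+C(\io w^q)^{1/2}\cE^{1/2}\le\frac12\cE+C$.

In the last integral we split $u=\min\{u,\delta w\}+(u-\delta w)_+$ with $\delta>0$. After an integration by parts, the first summand contributes
\[
2\io\min\{u,\delta w\}\,\nabla\cdot(vw^{q-1}\nabla v)\le C\delta\io\big(w^{q+1}+w^q|D^2v|\big).
\]
The second contributes at most $2M\int_{\{u>\delta w\}}w^{q-1/2}|\nabla u|+4M\delta\io w^q|D^2v|$. On $\{u>\delta w\}$ we have
\[
w^{q-1/2}|\nabla u|\le\delta w^{q+1}+\delta^{-1}w^{q-2}|\nabla u|^2\le\delta w^{q+1}+\delta^{1-q}u^{q-2}|\nabla u|^2.
\]
By \eqref{eq:interp}, both contributions together are at most $C\delta\cE+2M\delta^{1-q}\cA_0$, with $C$ independent of $\delta$. We choose $\delta$ such that $C\delta\le\frac12$.
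\end{proof}

For $p=q+m-1$, the inequality \eqref{eq:Lp} controls $\cA$ by $\cB$. The next lemma controls $\cB$ by an arbitrarily small multiple of $\cA$, up to the terms just considered.

\begin{lemma}\label{lem:G}
There is $C_*=C_*(q,m)\ge1$ such that for each $\eta\in(0,1)$ the function
\[
G(u,w):=\frac{\eta u^qw}{\eta u+w}
\]
satisfies, with some $C_\eta>0$,
\[
\ddt\io G(u,w)+\frac14\cB\le C_*\eta(\cA+\cB)+C_\eta(\cA_0+\cE+1).
\]
\end{lemma}

\begin{proof}
With $\vartheta:=\frac{\eta u}{\eta u+w}\in(0,1]$ we compute
\[
G_w=u^{q-1}\vartheta^2,\quad G_{ww}=-\frac{2G_w}{\eta u+w},\quad G_{uw}=\frac{q+1-2\vartheta}uG_w,\quad G_{uu}=\frac{(q-\vartheta)^2+\vartheta^2-q}{u^2}G.
\]
In particular,
\begin{equation}\label{eq:Gb}
wG_w\le G\le\eta u^q,\qquad|G_{uw}|\le(q+1)\frac{G_w}u,\qquad|G_{uu}|\le q^2\eta u^{q-2}.
\end{equation}
The flux $J:=mu^{m-1}\nabla u-u\nabla v$ satisfies $J\cdot\nu=0$ and $\io u^{q-2}|J|^2\le2m^2\cA+2\cB$. From $u_t=\nabla\cdot J$ and \eqref{eq:w} we obtain
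\begin{align*}
&\ddt\io G+2\io G_w|D^2v|^2+2\io uwG_w\\
&\quad=-\io G_{uu}\nabla u\cdot J-\io G_{uw}\nabla w\cdot(J+\nabla u)-\io G_{ww}|\nabla w|^2\\
&\qquad-2\io vG_w\nabla u\cdot\nabla v+\int_{\partial\Omega}G_w\partial_\nu w=:I_1+I_2+I_3+I_4+I_5.
\end{align*}
By \eqref{eq:Gb} and Young's inequality,
\begin{align*}
I_1&\le q^2\eta\io u^{q-2}\big(|J|^2+|\nabla u|^2\big),\\
I_2&\le\io G_w|D^2v|^2+(q+1)^2\io\frac{wG_w}{u^2}|J+\nabla u|^2\\
&\le\io G_w|D^2v|^2+2(q+1)^2\eta\io u^{q-2}\big(|J|^2+|\nabla u|^2\big).
\end{align*}
In $I_3$ we distinguish the sets $\{7w\le\eta u\}$ and $\{7w>\eta u\}$, and use $G_w\le u^{q-1}$ on the latter:
\[
I_3\le\io\frac{8w}{\eta u+w}G_w|D^2v|^2\le\io G_w|D^2v|^2+8\Big(\frac7\eta\Big)^{q-1}\cE.
\]
Moreover, $I_4\le\io uwG_w+M^2\cA_0$, and $I_5\le C\int_{\partial\Omega}u^q\le C(\cA_0+1)$ by \eqref{eq:Gb} and \eqref{eq:poinc}. After absorption, the left-hand side retains
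\[
\io uwG_w=\io u^qw\vartheta^2\ge\frac14\int_{\{w\le\eta u\}}u^qw\ge\frac14\cB-\eta^{-q}\io w^{q+1}.
\]
An application of \eqref{eq:interp} completes the proof.
\end{proof}

The assumption $m>1$ now lets us absorb $\cA_0$, however large its coefficient is.

\begin{lemma}\label{lem:Lq}
For every $q>2m$ there is $C>0$ such that $\io u^q\le C$ on $(0,T_\eps)$.
\end{lemma}

\begin{proof}
Take $\eta:=1/(24C_*)$ in Lemma~\ref{lem:G}, multiply by $12$ and add \eqref{eq:Lp} with $p=q+m-1$. This gives
\[
\ddt\Big(c_1\io u^{q+m-1}+12\io G\Big)+\frac12\cA+\frac32\cB\le C_1(\cA_0+\cE+1).
\]
We add $C_1+2$ times the inequality of Lemma~\ref{lem:wq}. This leaves $2\cE$ on the left and $C_2(\cA_0+1)$ on the right, for some $C_2>0$. We then add $C_2$ times \eqref{eq:Lp} with $p=q-m+1$, whose dissipation term is $\cA_0$. With suitable $c_i>0$, the function
\[
y:=c_1\io u^{q+m-1}+12\io G+c_2\io w^q+c_3\io u^{q-m+1}
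\]
thus satisfies
\[
y'+\frac12\cA+\frac32\cB+2\cE\le C_2\io u^{q+2-2m}w+C_2.
\]
Since $0<q+2-2m<q$, Young's inequality and \eqref{eq:interp} bound the right-hand side by $\cB+C\io w+C_2\le\cB+\cE+C_3$. By $G\le u^q$, \eqref{eq:poinc} and \eqref{eq:interp} we have $y\le C(\cA+\cE+1)$. Hence $y'+cy\le C$ for some $c>0$. As $y$ is continuous at $t=0$ and $y(0)$ is bounded independently of $\eps$, the claim follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{theo2}}]
By Lemma~\ref{lem:Lq}, $u_\eps v_\eps$ is bounded in $L^\infty((0,T_\eps);L^q(\Omega))$ for some $q>N$. The smoothing estimates for the Neumann heat semigroup then bound $\nabla v_\eps$ in $L^\infty$, uniformly in $\eps$ and $t$. Lemma~\ref{lem:known} shows that $u_\eps$ is uniformly bounded, that $T_\eps=\infty$, and that $(u_\eps)$ is bounded in a H\"older space on each $\bO\times[0,T]$.

Furthermore, $\nabla u_\eps^m$ and $v_{\eps t}$ are bounded in $L^2(\Omega\times(0,T))$, by \eqref{eq:Lp} with $p=m+1$ and by linear theory, respectively. Along a sequence $\eps\to0$ we therefore have $(u_\eps,v_\eps)\to(u,v)$ locally uniformly in $\bO\times[0,\infty)$, while $\nabla u_\eps^m\rightharpoonup\nabla u^m$ and $\nabla v_\eps\rightharpoonup\nabla v$ in $L^2(\Omega\times(0,T))$ for all $T$. This suffices to pass to the limit in the weak formulation, and the bounds are inherited. Theorem~\ref{theo1} applies with $D(s)=ms^{m-1}$, $S\equiv1$, $f\equiv0$ and $g(u,v)=-uv$.
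\end{proof}

\section{A ball-shaped population can enclose a dead core}\label{sec4}
Let $N\ge2$ and $m>1$. For $\Lambda,\varrho>0$, the substitution
\[
u(x,t)=\Lambda^{\frac1{m-1}}\tilde u\Big(\frac x\varrho,\frac{\Lambda t}{\varrho^2}\Big),\qquad v(x,t)=\Lambda\tilde v\Big(\frac x\varrho,\frac{\Lambda t}{\varrho^2}\Big)
\]
turns \eqref{eq:proto} in $B_{3\varrho}(0)$, after dropping the tildes, into the no-flux problem for
\begin{equation}\label{eq:scaled}
u_t=\Delta u^m-\nabla\cdot(u\nabla v),\qquad v_t=\Lambda^{-1}\Delta v-\gamma uv\qquad\text{in }B:=B_3(0),
\end{equation}
where $\gamma=\varrho^2\Lambda^{\frac{2-m}{m-1}}$. We may thus choose $\Lambda$ and $\gamma$ freely. Let $\Pi(s):=\frac m{m-1}s^{m-1}$ and $d(x):=|x|-1$.

As initial signal we fix a positive radial $V\in C^\infty(\overline B)$ which is constant near $\partial B$ and satisfies
\[
V=1-d^2\quad\text{where }|d|\le\tfrac12,\qquad V\le\tfrac34\quad\text{elsewhere}.
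\]
We also fix a smooth $u_0\ge0$ with $\{u_0>0\}=B_{1/4}(e_1)$ and $\Pi(u_0)\le\frac1{16}$. Then $\Pi(u_0)\le(V-\frac78)_+$. Let $(u_\eps,v_\eps)$ be the global classical solution of \eqref{eq:scaled} with data $(u_0+\eps,V)$, and let $(u,v)$ be a limit as in Section~\ref{sec3}. We first show that the signal can be kept close to $V$.

\begin{lemma}\label{lem:freeze}
For all $T,\eta>0$ there are $\Lambda,\gamma>0$ such that
\begin{equation}\label{eq:freeze}
\|v_\eps(\cdot,t)-V\|_{C^2(\overline B)}+\|v_{\eps t}(\cdot,t)\|_{L^\infty(B)}\le\eta\qquad\text{for all }t\in[0,T],\ \eps\in(0,1).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\Lambda$ so large that $\bar v(t):=e^{t\Delta/\Lambda}V$ satisfies \eqref{eq:freeze} with $\eta/2$ in place of $\eta$. The following constants do not depend on $\eps,\gamma\in(0,1)$. As long as $|\nabla(v_\eps-\bar v)|\le1$, Lemma~\ref{lem:known}(b) gives $u_\eps\le C$, and then the variation-of-constants formula gives $|\nabla(v_\eps-\bar v)|\le C\gamma$. For small $\gamma$, a continuity argument extends both bounds to $[0,T]$. By Lemma~\ref{lem:known}(b) and linear theory, $u_\eps v_\eps$ is then bounded in some space $C^{\alpha,\alpha/2}(\overline B\times[0,T])$. Schauder estimates \cite[Theorem~IV.5.3]{LSU} yield $\|v_\eps-\bar v\|_{C^{2,1}(\overline B\times[0,T])}\le C\gamma$, and it remains to decrease $\gamma$.
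\end{proof}

Such a signal confines the population to an annulus.

\begin{lemma}\label{lem:confine}
If \eqref{eq:freeze} holds with $\eta(1+T)\le\frac18$, then $u(x,t)=0$ whenever $|d(x)|\ge\frac12$ and $t\le T$.
\end{lemma}

\begin{proof}
Put $c(t):=\frac78-\eta t$ and $\mathcal F_\eps(t):=\int_B\int_0^{u_\eps}(\Pi(s)-v_\eps+c)_+\,ds\,dx$. Since $u_{\eps t}=\nabla\cdot(u_\eps\nabla(\Pi(u_\eps)-v_\eps))$ and $c'-v_{\eps t}\le0$, we have
\[
\mathcal F_\eps'\le-\int_Bu_\eps\big|\nabla(\Pi(u_\eps)-v_\eps+c)_+\big|^2\le0.
\]
As $\mathcal F_\eps(0)\to0$, it follows that $\Pi(u)\le(v-c)_+$ on $[0,T]$. Where $|d|\ge\frac12$ we have $v-c\le-\frac18+\eta(1+T)\le0$.
\end{proof}

Inside the annulus, diffusion spreads the population around the whole unit sphere.

\begin{lemma}\label{lem:spread}
There are $T,\eta_0>0$, depending only on $u_0$, $m$ and $N$, such that \eqref{eq:freeze} with $\eta\le\eta_0$ implies $u(x,T)>0$ whenever $|x|=1$.
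\end{lemma}

\begin{proof}
Since $N\ge2$, there are two distinct unit vectors $\xi_1,\xi_2\in B_{1/4}(e_1)$. Let $L:=4(m-1)(N-1)+1$ and $\delta\in(0,\frac1{16})$. Define
\[
a(t):=\frac\delta{1+L\delta t},\qquad b(t):=1-\delta-\frac\delta3\int_0^ta,
\]
and let $T$ be the time at which $b(T)=-1+\delta$. For $\xi\in\{\xi_1,\xi_2\}$ put $y(x):=\xi\cdot x/|x|$ and
\[
\underline p:=a(t)\big(y-b(t)\big)-d^2\qquad\text{on }\{|d|\le\tfrac12\}\times[0,T].
\]
Then $\underline p<0$ where $|d|=\frac12$. Also $\underline p(\cdot,0)\le\delta^2$, and the set $\{\underline p(\cdot,0)\ge0\}$ shrinks to $\{\xi\}$ as $\delta\to0$. We fix $\delta$ so small that $\underline p(\cdot,0)\le\Pi(u_0)$ for both choices of $\xi$, and that the two caps $\{|x|=1,\ \xi_i\cdot x\le-1+\delta\}$ are disjoint.

The pressure $p_\eps:=\Pi(u_\eps)$ solves $\mathcal P_{v_\eps}p_\eps=0$, where
\[
\mathcal P_vp:=p_t-(m-1)p\,\Delta(p-v)-\nabla p\cdot\nabla(p-v).
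\]
Since $\underline p-V=a(y-b)-1$, $a'=-La^2$ and $\nabla y\cdot\nabla d=0$,
\[
\mathcal P_V\underline p=-La^2(y-b)+\frac\delta3a^2-(m-1)a\,\underline p\,\Delta y-a^2|\nabla y|^2.
\]
On $\{\underline p\ge0\}$ we have $0\le\underline p\le a(y-b)$. Using also $1-b^2\ge\delta$, we find there
\[
|\Delta y|=\frac{(N-1)|y|}{|x|^2}\le4(N-1),\qquad|\nabla y|^2=\frac{1-y^2}{|x|^2}\ge\frac49\big(\delta-2(y-b)\big).
\]
Hence $\mathcal P_V\underline p\le-\delta a(T)^2/9$ on this set. If $\eta_0$ is small enough, \eqref{eq:freeze} implies $\mathcal P_{v_\eps}\underline p<0$ on $\{\underline p\ge0\}$.

Initially $p_\eps>\underline p$. At a first contact point we would have $\underline p=p_\eps>0$ and $|d|<\frac12$, and therefore $0=\mathcal P_{v_\eps}p_\eps\le\mathcal P_{v_\eps}\underline p<0$, which is impossible. Letting $\eps\to0$ we get $\Pi(u)\ge\underline p$. So $u(\cdot,T)>0$ on the unit sphere outside the first cap, and likewise outside the second. As the caps are disjoint, the claim follows.
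\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{theo3}}]
Take $T$ and $\eta_0$ from Lemma~\ref{lem:spread}, put $\eta:=\min\{\eta_0,\frac1{8(1+T)}\}$, and choose $\Lambda$ and $\gamma$ by Lemma~\ref{lem:freeze}. By Lemmas~\ref{lem:confine} and~\ref{lem:spread}, $u(\cdot,T)$ is positive on the unit sphere and vanishes where $|d|\ge\frac12$. Returning to the original variables, with $\varrho^2:=\gamma\Lambda^{\frac{m-2}{m-1}}$ and $t_*:=\varrho^2T/\Lambda$, proves the theorem.
\end{proof}

\end{document}
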